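\documentclass[10pt,conference]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\flow}{\leftharpoonup}
\newcommand{\p}{\bullet}
\newcommand{\stack}{\mathcal S\mathit{tack}}
\newcommand{\Oh}{\widehat O}
\newcommand{\Ptime}{\textsc{Ptime}}
\newcommand{\Cat}{\textup{(Cat)}}
\newcommand{\Wrap}{\textup{(Wrap)}}
\newcommand{\Settle}{\textup{\textsc{Settle}}}
\newcommand{\Eval}{\textup{\textsc{Eval}}}
\newcommand{\Ins}{\textup{\textsc{Insert}}}
\newcommand{\cl}{\mathrm{cl}}

\begin{document}

\title{Nilpotency of Unary Logic Programs\\ in Truly Subcubic Time}
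\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Aubert, Bagnol and Seiller characterized polynomial time by logic programs
with unary function symbols. Their soundness theorem states that nilpotency
of such a program is decidable in polynomial time. The best bound available
for this problem comes from pushdown reachability and is cubic up to
logarithmic factors.

We decide nilpotency of a program of size $N$ in deterministic time
$O(N^{11/4+\varepsilon})$, and by a zero-error randomized algorithm in
expected time $O(N^{2.684})$. No assumption is made on the program.

We deduce faster algorithms for the languages of observations and for
queries to nilpotent programs. We also reach the exponent of matrix
multiplication when a power of order $2^{N^{o(1)}}$ vanishes or contains a
cycle.
\end{abstract}

\begin{IEEEkeywords}
Implicit Complexity, Logic Programming, Nilpotency, Pushdown Systems,
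Matrix Multiplication.
\end{IEEEkeywords}

\section{Introduction}

An implicit characterization of a complexity class has two halves. One shows
that a restricted language expresses every problem of the class. The other is
an algorithm that evaluates the programs of this language within the allowed
resources. For the class \Ptime, the exponent of this algorithm measures what
one learns about a problem by expressing it in the language.

Aubert, Bagnol and Seiller~\cite{ABS15,ABS16} gave such a characterization in
the resolution semiring~\cite{Bagnol}. Programs are finite sets of clauses,
called wirings, and acceptance is nilpotency: some power of the wiring is
zero. Their central result is that nilpotency is in \Ptime{} when all function
symbols are unary. They do not optimize the exponent.

A unary wiring is a prefix rewriting system, so its nilpotency can be decided
from the \emph{summaries} used in the analysis of pushdown
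systems~\cite{Alur}. Summaries take cubic time to compute, a bound that goes
back to Aho, Hopcroft and Ullman~\cite{AHU}. Only logarithmic factors have
been saved since~\cite{Rytter,Chaudhuri,Majumdar}; see~\cite{BM} for a recent
account. The 2NPDA hypothesis~\cite{BCM} asserts that no polynomial factor can
be saved for reachability.

Several restricted cases have been studied. Valiant's algorithm~\cite{Valiant}
runs in matrix multiplication time, and Yannakakis~\cite{Yannakakis} observed
that it applies to acyclic control graphs. The same bound is known for
hierarchical state machines~\cite{Chaudhuri} and for paths of polylogarithmic
length~\cite{IGS}. None of these covers nilpotent wirings, whose control graph
has cycles and whose computations may be exponentially long. The closest
result is Chaudhuri's depth-first algorithm for machines with a bounded
stack~\cite{Chaudhuri}, which takes time $O(n^3/\log^2n)$.

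We show that nilpotency can be decided with an exponent smaller than $3$,
namely $11/4+\varepsilon$ deterministically and $2.684$ with randomization
(Theorem~\ref{th:main}). These figures use recent bounds on rectangular
matrix multiplication, but Strassen's algorithm already gives $2.92$.

The starting point is that the table of summaries of a nilpotent wiring can be
filled in order, with one order for its rows and another for its columns. If
these orders were given, Valiant's recursion would apply. The difficulty is
that they are defined by the very table we have to compute. We therefore
maintain lower estimates of the positions of rows and columns, and sweep the
table diagonally. Each region met by the sweep is processed until every row
and column in it is either finished or shown to belong further on.

Two tools are borrowed. The estimates adapt the labels used for incremental
topological sorting by Bender, Fineman, Gilbert and Tarjan~\cite{BFGT}. Sparse
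matrices are multiplied by separating heavy from light indices, following
Yuster and Zwick~\cite{YZ}.

The bound one would most like is matrix multiplication time for all wirings.
We prove it only for wirings of subexponential index
(Theorem~\ref{th:index}).

\subsection{Outline of the paper}

Section~\ref{sec:wirings} expresses nilpotency in terms of summaries.
Section~\ref{sec:levels} reduces their computation to a local problem, the
clearing of a window. Section~\ref{sec:clear} solves this problem and
concludes with the main theorem. Section~\ref{sec:cons} treats observations,
queries and wirings of small index.

\section{Wirings and Summaries}\label{sec:wirings}

\subsection{The $\stack$ Semiring}

We recall the part of the vocabulary of~\cite{ABS15} that we need.

\begin{definition}[unary flows and wirings]
A \emph{unary flow} is a clause $\sigma(x)\flow\tau(x)$, where $\sigma,\tau$
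are finite sequences of unary function symbols. It denotes the partial map
$\tau w\mapsto\sigma w$ on sequences. The product of two flows, given by
resolution, denotes the composite map and is undefined if this map is empty.

The semiring $\stack$ consists of the finite sets of unary flows, or
\emph{wirings}, with union as sum and the elementwise product. The \emph{size}
$|F|$ counts the occurrences of function symbols in $F$. A wiring $F$ is
\emph{nilpotent} if $F^j=0$ for some $j$.
\end{definition}

Thus $F^j\ne0$ exactly when some sequence can be rewritten $j$ times in a row.
We view sequences as stacks, with the top on the left.

\subsection{Tables}

\begin{definition}[graph of a wiring]
The graph of $F$ has a distinguished vertex, the \emph{hub}. Each flow
$\sigma(x)\flow\tau(x)$ contributes a path from the hub to itself through
fresh vertices. This path consists of a neutral edge, edges popping the
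symbols of $\tau$ from left to right, edges pushing those of $\sigma$ from
right to left, and another neutral edge.

A walk is \emph{feasible} if it can be executed from some stack. It is
\emph{balanced} if it is nonempty and leads from the empty stack to the empty
stack.
\end{definition}

We write $V$ for the set of vertices and $n=|V|\le2|F|+2$. Every closed walk
meets the hub, so $F$ is nilpotent if and only if feasible walks have bounded
length.

No push edge is immediately followed by a pop edge. Hence a balanced walk is a
neutral edge, a concatenation of two balanced walks, or a balanced walk
between a push and a matching pop. The set $S^*$ of pairs of endpoints of
balanced walks, the \emph{summaries}, is therefore generated from the neutral
edges by two rules:
\begin{align*}
\Cat\quad&(p,r),\ (r,q)\ \vdash\ (p,q),\\
\Wrap\quad&(p',q')\ \vdash\ (p,q),
\end{align*}
where in \Wrap{} an edge $p\to p'$ pushes a symbol that an edge $q'\to q$
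pops. A pair is the premise of at most one instance of \Wrap, and the
conclusion of at most one. We say that $(p,q)$ lies in \emph{row} $p$ and
\emph{column} $q$.

\begin{definition}[tables and parents]
A \emph{table} is a subset $S$ of $S^*$ containing the neutral edges. A pair
outside $S$ is \emph{pending} if it is the conclusion of a rule instance with
premises in $S$.

A vertex $u$ is a \emph{row parent} of $p$ if $(p,u)\in S$ or $p\to u$ is a
push edge. It is a \emph{column parent} of $q$ if $(u,q)\in S$ or $u\to q$ is
a pop edge. \emph{Ancestors} are obtained by transitive closure. The table is
\emph{acyclic} if each of the two parent relations is acyclic.
\end{definition}

\begin{remark}\label{rem:dep}
Suppose that an instance with premises in $S$ concludes $(p,q)$. Then each
premise lies in row $p$ or in a row parent of $p$, and in column $q$ or in a
column parent of $q$.
\end{remark}

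The next criterion is a two-sided form of the usual detection of loops from
summaries~\cite{Alur}.

\begin{proposition}[nilpotency and acyclicity]\label{prop:acyclic}
A wiring $F\in\stack$ is nilpotent if and only if $S^*$ is acyclic.
\end{proposition}

\begin{proof}
A cycle of parents yields a closed walk made of pushes and balanced walks, or
of pops and balanced walks. All its powers are feasible, so $F$ is not
nilpotent.

If $S^*$ is acyclic, number the rows from $0$, parents first, and do the same
for the columns. The sum $a$ of the two numbers of a pair decreases from
conclusion to premise, by at least $2$ in \Wrap. By induction, balanced walks
for this pair have length at most $2^a$. Now cut a feasible walk at a point
where the stack is lowest. The first part factors into pops and balanced
walks, the second into pushes and balanced walks. By acyclicity each has fewer
than $n$ factors. So feasible walks have bounded length.
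\end{proof}

Our algorithms only generate elements of $S^*$. Whenever one of them meets a
cycle of parents, it stops and answers that $F$ is not nilpotent.

\subsection{Matrix Products}

Time is measured on a RAM with words of $O(\log n)$ bits. A bound $\Oh(T)$
means $O(Tn^\varepsilon)$ for any fixed $\varepsilon>0$. Sets of pairs are
identified with Boolean matrices. Let $\omega(\gamma)$ be the exponent of
multiplying an $n\times n^\gamma$ matrix by an $n^\gamma\times n$ matrix, and
$\omega=\omega(1)$.

\begin{notation}[parameters]
We fix $\beta\in[2/3,1)$ such that
\begin{equation}\tag{R}\label{R}
\omega(\beta)\le3\beta.
\end{equation}
The deterministic algorithm needs moreover
\begin{equation}\tag{D}\label{D}
\omega(2\beta-1)\le4\beta-1.
\end{equation}
We set $K=\lceil n^\beta\rceil$, $k=\lceil n^{2\beta-1}\rceil$ and $E=kK$.
\end{notation}

Condition \eqref{D} implies \eqref{R}, by cutting the inner dimension into
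$n^{1-\beta}$ slices. We will freely use the relations $k\le K$, $n\le E$ and
$nk=O(K^2)$.

\begin{lemma}[sparse products]\label{lem:sparse}
Let $m\le2n$ and $d\ge1$. Let $D$ and $P$ be matrices with at most $m$ rows
and columns, where $P$ has at most $dmk$ ones. Then $DP$ and $PD$, when
defined, are computable in time $\Oh(|D|K+dmE)$.
\end{lemma}

\begin{proof}
Consider $DP$. The rows of $P$ with fewer than $K$ ones are treated directly,
in time $O(K)$ per element of $D$. There are at most $dmk/K=O(dm^\beta)$ other
rows. By \eqref{R}, their contribution takes time $\Oh(dm^{3\beta})$, and
$m^{3\beta-1}=O(E)$. The other product is symmetric.
\end{proof}

\section{Levels and Windows}\label{sec:levels}

\subsection{Levels}

A level estimates from below the position of a vertex in a topological order,
in units of $k$.

\begin{definition}[levelling]
A \emph{levelling} of an acyclic parent relation is a map
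$\ell:V\to\mathbb N$ such that, for every $v$:
\begin{itemize}
\item[\textup{L1.}] no parent of $v$ has level greater than $\ell(v)$;
\item[\textup{L2.}] fewer than $k$ ancestors of $v$ have level $\ell(v)$;
\item[\textup{L3.}] for each integer $d\ge1$, fewer than $dk$ parents of $v$
have level greater than $\ell(v)-d$.
\end{itemize}
\end{definition}

\begin{lemma}[maintaining levels]\label{lem:levels}
Given one by one the terms of an increasing sequence of acyclic relations on
$V$, we can compute a levelling of each in time $O(nE)$, in such a way that
levels never decrease and never exceed $n/k$.
\end{lemma}

\begin{proof}
Start with all levels at $0$. For each relation, visit the vertices parents
first. Give $v$ the least level $j$, not below its previous one, for which
L1--L3 hold at $v$.

Conditions L1 and L3 say that $j\ge a_i+\lfloor i/k\rfloor$ for all $i$, where
$a_1\ge a_2\ge\cdots$ are the levels of the parents. The least admissible $j$
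is found in time $O(n)$ by counting sort. To test L2, merge the lists of
same-level ancestors of the parents of level $j$, in time $O(k^2)$. If the
test fails, $j+1$ works. The total is $O(n^2+nk^2)=O(nE)$.

Let $\pi:V\to\{0,\dots,n-1\}$ number the latest relation parents first. It
does so for the earlier ones too. We show by induction on the assignments that
$v$ never receives a level above $j=\lfloor\pi(v)/k\rfloor$. Ancestors of $v$
have level at most $j$. Those of level greater than $j-d$ have their numbers
in $[(j-d+1)k,\pi(v))$, so there are fewer than $dk$ of them. Hence $j$
satisfies L1--L3.
\end{proof}

We write $\rho$ for row levels and $\kappa$ for column levels. The \emph{rank}
of $(p,q)$ is $\rho(p)+\kappa(q)$.

\subsection{The Diagonal Sweep}

\begin{definition}[window]\label{def:window}
A \emph{window} of a levelled table $S$ is a nonempty set $X\times Y$, where
$X$ consists of all rows of one level and $Y$ of all columns of one level. Its
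\emph{seeds} are the pairs in it that are pending for $S$. An \emph{extension}
is a table obtained from $S$ by repeatedly adding a currently pending pair of
$X\times Y$.

In an extension, \emph{inner} parents and ancestors are those of the row
parent relation restricted to $X$, and of the column parent relation
restricted to $Y$. A row of $X$ or column of $Y$ is \emph{deep} if it has at
least $k$ inner ancestors, and \emph{active} otherwise. The extension
\emph{clears} the window if no pending pair has both an active row and an
active column.
\end{definition}

The algorithm starts with the table $S_0$ of neutral edges and runs phases
$t=0,1,\dots$ as follows.
\begin{enumerate}
\item Check that $S_t$ is acyclic and update the levels to $\rho_t,\kappa_t$.
If $t>2n/k$, answer that $F$ is nilpotent.
\item Find the seeds of the windows of rank $t$.
\item Clear each of these windows separately, starting from $S_t$. Let
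$S_{t+1}$ be $S_t$ together with all the pairs added.
\end{enumerate}

\begin{lemma}[progress]\label{lem:progress}
Every pair $(p,q)$ pending for $S_t$ satisfies $\rho_t(p)+\kappa_t(q)\ge t$.
\end{lemma}

\begin{proof}
This is clear for $t=0$. Assume it for $t$, and suppose that $(p,q)$ is
pending for $S_{t+1}$, with $i=\rho_{t+1}(p)$, $j=\kappa_{t+1}(q)$ and
$i+j\le t$. Fix an instance witnessing this, and call a premise \emph{new} if
it is not in $S_t$.

A new premise $(u,v)$ has $\rho_t(u)+\kappa_t(v)=t$. By Remark~\ref{rem:dep},
L1 and the monotonicity of levels, it also has $\rho_t(u)\le i$ and
$\kappa_t(v)\le j$. So these are equalities and $i+j=t$.

We claim that $\rho_t(p)=i$, $\kappa_t(q)=j$ and $i+j=t$. If no premise is
new, this follows from the induction hypothesis. Otherwise, either a new
premise lies in row $p$, or the row of the new premise is a parent of $p$
already in $S_t$. In both cases $\rho_t(p)\ge i$, hence $\rho_t(p)=i$. The
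argument for $q$ is symmetric.

Thus $(p,q)$ and all its new premises lie in a single window of phase $t$, and
$(p,q)$ is pending for the extension that cleared it. So $p$ or $q$ is deep
there, say $p$. By L1 its $k$ inner ancestors still have level $i$ under
$\rho_{t+1}$. This contradicts L2.
\end{proof}

Ranks are at most $2n/k$. When the algorithm answers that $F$ is nilpotent, no
pair is pending, so its table is $S^*$ and the answer is correct.

Squaring the table in each phase would be too expensive a way to find seeds.
Condition L3 lets us postpone most of that work.

\begin{lemma}[finding the seeds]\label{lem:seeds}
Step 2 takes total time $\Oh(n^2K)$.
\end{lemma}

\begin{proof}
We maintain a set $Q$ of conclusions of instances with premises in the table.
Initially it contains all those from $S_0$, which takes time $O(n^2)$.
Conclusions of \Wrap{} are recorded as soon as the premise enters the table.
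In phase $t\ge1$, for each power of two $d$ dividing $t$, let
$D=S_t\setminus S_{t-d}$ and add $PD\cup DP'$ to $Q$, where
\begin{align*}
P&=\{(p,r)\in S_t\mid\rho_t(r)>\rho_t(p)-2d\},\\
P'&=\{(r,q)\in S_t\mid\kappa_t(r)>\kappa_t(q)-2d\}.
\end{align*}
By L3 and Lemma~\ref{lem:sparse} this costs $\Oh(|D|K+dnE)$. For fixed $d$ the
sets $D$ are disjoint and there are $O(n/(kd))$ of them, which gives
$\Oh(n^2K)$. There are $O(\log n)$ values of $d$.

It remains to see that a seed $(p,q)$ of phase $t'$ is in $Q$ in time. We may
assume that it comes from \Cat, and that the later premise was added in a
phase $s<t'$. By symmetry let this premise be $(p,r)$. Take the power of two
with $d\le t'-s<2d$, and the multiple $t$ of $d$ in $(s,s+d]$. Then $t\le t'$
and $(p,r)\in S_t\setminus S_{t-d}$. In phase $t$, the rank of $(p,r)$ is at
least $s$ and that of $(p,q)$ is at most $t'$. So
$\kappa_t(q)-\kappa_t(r)<2d$, and $(p,q)\in DP'$.

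The seeds are thus read off $Q\setminus S_t$, in time $O(n^2)$ per phase.
\end{proof}

\section{Clearing a Window}\label{sec:clear}

Fix a window $X\times Y$ and put $m=|X|+|Y|$. We write $S_{\mathrm{in}}$ for
the initial table, $S$ for the current extension and $g$ for the total number
of pairs added. Our goal is to clear the window in time $\Oh(mE+gK)$.

We first add the seeds. From then on, an instance that makes a pair of
$X\times Y$ pending has a premise in $X\times Y$. In the case of \Cat, its
middle vertex is therefore in $X\cup Y$.

For each active row and column we keep the list of its inner ancestors, and
propagate changes to its children. A child of a deep vertex is deep. While
active, a vertex has fewer than $k$ inner parents, and each of them sends it
$O(k)$ updates. We thus know at all times which vertices are active, together
with the active children of each vertex, at a total cost of
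$O(m^2+mk^2)=O(mE)$.

\begin{definition}[heavy]
A row $r\in X$ is \emph{heavy} if $(p,r)\in S$ for at least $K$ active rows
$p$. A column $r\in Y$ is \emph{heavy} if $(r,q)\in S$ for at least $K$ active
columns $q$.
\end{definition}

By the bound on inner parents, at most $mk/K$ rows and columns are ever heavy.
We will finish the heavy rows by brute force, and compute the rest column by
column.

\subsection{Settling Rows}

A row $p\in X$ may be marked \emph{settled} when all its inner parents are
settled and no pair of $\{p\}\times Y$ is pending. No pair of $\{p\}\times Y$
is ever pending afterwards. Indeed, by Remark~\ref{rem:dep}, the first pair to
become pending in a settled row would need a premise added to a settled row
after its marking.

The procedure $\Settle(p)$ does the following.
\begin{enumerate}
\item If there is a push edge $p\to p'$ with $p'\in X$, settle $p'$
recursively if necessary. Then add the conclusions of \Wrap{} that lie in
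$\{p\}\times Y$.
\item Treat once each $r\in X\cup Y$ with $(p,r)\in S$, including those that
appear meanwhile. If $r\in X$, first settle $r$ recursively if necessary. Then
add $(p,q)$ for every $q\in Y$ with $(r,q)\in S$.
\item Mark $p$ settled.
\end{enumerate}
Reaching a row whose call is in progress reveals a cycle. Otherwise every row
read is settled or outside $X$, and will not change. This justifies step~3.

\begin{lemma}[settling heavy rows]\label{lem:settle}
We can ensure, whenever we wish, that all heavy rows are settled. Over the
whole window this takes $O(mk/K)$ calls of $\Settle$, each of cost $O(mk)$,
hence time $O(mE)$.
\end{lemma}

\begin{proof}
While there is an unsettled heavy row $r_0$, run $\Settle(r_0)$. Abandon this
run, keeping the pairs added, as soon as $r_0$ becomes deep. Until then every
row called is $r_0$ or an inner ancestor of it, and is active. So a run has at
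most $k$ calls.

In one call, fewer than $k$ vertices $r$ are in $X$, and they cost $O(m)$
each. For $r\in Y\setminus X$, the pairs $(r,q)$ used belong to
$S_{\mathrm{in}}\cap(Y\times Y)$, which has at most $mk$ elements by L2. With
adjacency lists, the call costs $O(mk)$.

An abandoned run makes at least $K$ active rows deep, so there are at most
$m/K$ such runs. In a completed run, each call settles a new row. Charge it to
$K$ children of $r_0$ that were active at the start of the run. The rows
charged to a given $p$ are distinct inner ancestors of $p$. There are fewer
than $k$ of them before the last run that charges $p$, hence fewer than $2k$
in all. Completed runs therefore contain at most $2mk/K$ calls.
\end{proof}

\subsection{Evaluating Columns}

Let $A$ be the current set of active rows. Let $\cl(A)$ be the closure of
$S_{\mathrm{in}}$ under the instances whose conclusion is in $A\times Y$. A
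column is \emph{complete} if $S$ contains all pairs of $\cl(A)$ in that
column. It remains so as $S$ grows and $A$ shrinks. We let $U$ be the set of
active columns not yet known to be complete.

\begin{lemma}[complete columns]\label{lem:complete}
If $U$ is empty, the window is cleared.
\end{lemma}

\begin{proof}
The set $A$ is closed under inner parents. By Remark~\ref{rem:dep} and
induction on the order of addition, every pair added in a row of $A$ belongs
to $\cl(A)$. So does every pending pair of $A\times Y$. Such a pair cannot lie
in a complete column.
\end{proof}

Columns are computed in \emph{passes}. A pass starts with all heavy rows
settled. It leaves $S$, $U$ and the active vertices unchanged, and stores each
pair $(p,q)$ it finds by putting $p$ in an initially empty list $\Delta_q$. We
write $\Delta$ for the set of these pairs. \emph{Committing} the pass means
adding $\Delta$ to $S$.

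The operation $\Ins(p,q)$ does nothing unless $p\in A$ and
$(p,q)\notin S\cup\Delta$. In that case it appends $p$ to $\Delta_q$ and calls
$\Ins(p',q)$ for each $p'\in A$ with $(p',p)\in S$.

For $q\in U$, the procedure $\Eval(q)$ is called at most once per pass. It
first calls $\Ins(p,q)$ for every $p\in A$ such that $(p,q)$ is pending for
$S$. It then examines its links to inner parents $r$: the pop edge, the pairs
$(r,q)\in S$, and the pairs $(r,q)\in\Delta$ in order of insertion.
\begin{itemize}
\item If $r$ is deep, the call \emph{fails}.
\item If $r$ is active and outside $U$, there is nothing to do.
\item If $r\in U$, call $\Eval(r)$ unless it has been called already. If that
call is in progress, we have found a cycle. If it failed, fail. If it
returned, \emph{absorb} $\Delta_r$. For a link $(r,q)$, this means calling
$\Ins(p,q)$ for all $p\in\Delta_r$. For the pop edge, it means calling $\Ins$
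on the \Wrap{} conclusions of the pairs $(p',r)$ with $p'\in\Delta_r$.
\end{itemize}
The call \emph{returns} when no link is left. All enumerations follow a fixed
order.

\begin{lemma}[evaluation]\label{lem:eval}
Committing a pass, even an interrupted one, gives an extension. Columns whose
call returned are then complete, and columns whose call failed are deep. Each
pair found causes fewer than $K$ direct recursive calls of $\Ins$.
\end{lemma}

\begin{proof}
Each pair is pending for $S\cup\Delta$ when it is found. In particular its row
is not settled, hence not heavy. This gives the first and last claims. A
failed column has a deep inner ancestor, so it is deep.

We show by induction on derivations that a pair $(p,q)\in\cl(A)$ is in
$S\cup\Delta$ whenever $\Eval(q)$ returned. Assume $(p,q)\notin S$ and
consider the last instance. A premise in column $q$ is in $S\cup\Delta$ by
induction. The remaining premise lies in a column $r$, which is thus a parent
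of $q$ in $S\cup\Delta$. If $r\notin Y$, this premise is in $S_{\mathrm{in}}$.
If $r\in Y$, the link was examined, so $r$ was already complete or its call
returned. In all cases the premises are in $S\cup\Delta$.

If they are all in $S$, then $(p,q)$ was inserted at the start of $\Eval(q)$.
If the premise in column $r$ is in $\Delta$, it was absorbed. Otherwise
$(p,r)\in S$ and $(r,q)\in\Delta$, and $\Ins(r,q)$ called $\Ins(p,q)$.
\end{proof}

To start its calls, a pass needs the pending pairs with active row and column.
Consider the sets
\begin{align*}
P&=\{(p,r)\in S\mid p\text{ an active row},\ r\in X\},\\
P'&=\{(r,q)\in S\mid r\in Y,\ q\text{ an active column}\}.
\end{align*}
Each row of $P$ and each column of $P'$ has fewer than $k$ elements. Every
relevant instance of \Cat{} has a premise in $P$ or $P'$, so a single pair can
be tested in time $O(k)$.

Alternatively, a \emph{refresh} records $PD$, $DP'$ and the \Wrap{}
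conclusions of $D$, where $D$ is the set of pairs added since the previous
refresh, or since the beginning. Active sets only shrink, so each relevant
instance is found by the first refresh that follows its later premise. After a
refresh, the pending pairs of an active column with rows in $A$ can be listed
in time $O(m)$.

\subsection{A Deterministic Schedule}

Absorption is cheap as long as few pairs have been found. We therefore
interrupt passes regularly.

\begin{proposition}[deterministic clearing]\label{prop:det}
Under \eqref{D}, a window can be cleared, or a cycle found, in time
$\Oh(mE+gK)$.
\end{proposition}

\begin{proof}
While $U\ne\varnothing$, settle the heavy rows, refresh, and run a pass that
calls $\Eval$ on all columns of $U$. Interrupt the pass if $|\Delta|$ reaches
$E$, and commit it in any case. A pass that is not interrupted empties $U$, so
there are at most $1+g/E$ passes.

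The calls in progress at an interruption form a chain of inner parents, so at
most $k$ of their columns remain active. All other columns called leave $U$.
Hence there are at most $m+kg/E$ calls in all. Each absorbs at most $2E$
pairs, since a column has at most two links to a given parent. With
Lemma~\ref{lem:eval}, the passes cost $O(mE+gK)$.

We turn to the refreshes. In $PD$ and $DP'$, middle indices that are not heavy
are treated directly, in time $O(K)$ per element of $D$. In $DP'$, the pairs
added by one call of $\Settle$ lie in one row and are also treated directly,
in time $O(mk)$. By Lemma~\ref{lem:settle}, all this costs $O(mE+gK)$.

Let us count the middle indices that remain, over all refreshes. A heavy row
is settled and receives no further pairs, so it occurs once. A heavy column is
active. It occurs because of the seeds, or because it has just become
complete, or because its call was interrupted. The total is thus
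$O(mk/K+kg/E)$, and it is zero if $m<K$.

In each refresh, group these indices by $k$. This gives $O(m/K+g/E)$ products
of an $m\times k$ matrix by a $k\times m$ matrix. By \eqref{D}, each costs
$\Oh(n^{4\beta-1})=\Oh(EK)$.
\end{proof}

\subsection{A Randomized Schedule}

Condition \eqref{D} was needed because refreshes were frequent. With sampling,
we refresh only when a constant fraction of $U$ is likely to be removed.

\begin{definition}[probe]
The \emph{probe} of $z\in U$ is the pass that consists of $\Eval(z)$, with
pending pairs tested one by one. It is interrupted when $|\Delta|$ reaches
$E$, or when a $(k+1)$-th call of $\Eval$ is about to start. In the first
case, $z$ is \emph{productive}.
\end{definition}

A probe costs $O(mk^2)$. Indeed, each of its at most $k$ calls spends $O(mk)$
on tests, follows each pair of $P$ at most once in $\Ins$, and absorbs at most
$2k$ lists of length at most $m$. Note that $mk^2$ is both $O(mE)$ and
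$O(EK)$. If $z$ is not productive, then its call returns or $z$ is deep in
$S\cup\Delta$.

A \emph{bounded pass} calls $\Eval$ on all columns of $U$, with one additional
rule. A call \emph{gives up} rather than absorb more than $2E$ pairs in total,
and it also gives up on examining a parent that gave up. Giving up tells us
nothing about the column; otherwise Lemma~\ref{lem:eval} applies unchanged.

\begin{lemma}[bounded pass]\label{lem:bounded}
Unless it finds a cycle, a committed bounded pass removes from $U$ every
column that was not productive.
\end{lemma}

\begin{proof}
The operations of $\Eval(q)$ depend only on the state at the start of the pass
and on the outcomes of the calls to the parents it examines. Let $z$ be
unproductive. Every call in its probe absorbs fewer than $2E$ pairs. By
induction on the order of return, each call that returns in the probe returns
in the bounded pass with the same list. The other calls of the probe have
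absorbed only such lists, so the bounded pass repeats their insertions too.
Thus $\Eval(z)$ returns, or $z$ becomes deep.
\end{proof}

\begin{proposition}[randomized clearing]\label{prop:rand}
Under \eqref{R}, a window can be cleared, or a cycle found, in time $\Oh(gK)$
plus expected time $\Oh(mE)$.
\end{proposition}

\begin{proof}
While $U\ne\varnothing$, perform the following round. Settle the heavy rows.
Draw $\lceil3\log_2n\rceil$ independent uniform elements of $U$ and probe each
of them from the current state. If one is productive, commit one productive
probe and discard the others. Otherwise discard all probes, refresh, and run
and commit a bounded pass.

There are at most $g/E$ rounds of the first kind, and each costs $\Oh(EK)$. By
Lemmas~\ref{lem:sparse} and~\ref{lem:eval}, rounds of the second kind cost
$\Oh(mE)$ each, plus $\Oh(gK)$ overall.

By Lemma~\ref{lem:bounded}, a round of the second kind removes at least the
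sampled columns. So there are $O(n^2)$ rounds in all. If more than half of $U$
is productive, the round is of the second kind with probability at most
$n^{-3}$; the expected number of such rounds is $O(1)$. Every other round of
the second kind halves $U$. The expected number of rounds of the second kind
is therefore $O(\log n)$.
\end{proof}

\subsection{Deciding Nilpotency}

We use the following bound of Uzna\'nski~\cite{Uznanski}, which extends the
proof of $\omega\le9/4$ in~\cite{OpenAI}; see also~\cite{ABZ}:
\begin{equation}\label{eq:rect}
\omega(\gamma)\le1+\gamma+\frac1{4\gamma}\qquad(1/2\le\gamma\le1).
\end{equation}

\begin{theorem}[nilpotency is subcubic]\label{th:main}
Let $\beta\in[2/3,1)$ and $\varepsilon>0$. Nilpotency of a wiring $F\in\stack$
of size $N$ can be decided
\begin{itemize}
\item in deterministic time $O(N^{2+\beta+\varepsilon})$ under \eqref{D};
\item with zero error, in expected time $O(N^{2+\beta+\varepsilon})$, under
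\eqref{R}.
\end{itemize}
In particular, it can be decided in deterministic time
$O(N^{11/4+\varepsilon})$ and in expected time $O(N^{2.684})$.
\end{theorem}

\begin{proof}
Correctness follows from Proposition~\ref{prop:acyclic} and
Lemmas~\ref{lem:progress} and~\ref{lem:complete}. There are $O(n/k)$ phases.
In one phase, distinct windows have disjoint rows and disjoint columns, so
their values of $m$ add up to at most $2n$. Over the whole execution, the
values of $g$ add up to at most $n^2$. By Lemmas~\ref{lem:levels}
and~\ref{lem:seeds} and Proposition~\ref{prop:det} or~\ref{prop:rand}, the
time is
\[\Oh\big((n/k)\,nE+n^2K\big)=\Oh(n^{2+\beta}).\]
By \eqref{eq:rect}, $\beta=3/4$ satisfies \eqref{D}, and
$\beta=(1+\sqrt3)/4<0.6831$ satisfies \eqref{R}.
\end{proof}

\begin{remark}
The subcubic bound does not depend on \eqref{eq:rect}. The earlier estimates
$\omega(0.5275)\le2.055$, $\omega(0.7)\le2.1528$ and $\omega(0.8)\le2.2207$
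of~\cite{ADVXXZ}, with the convexity of $\omega(\cdot)$, give the exponents
$2.764$ and $2.723$. Strassen's algorithm, through
$\omega(\gamma)\le2+\gamma(\omega-2)$, gives the deterministic exponent
$2.92$.
\end{remark}

\section{Observations and Unary Logic Programs}\label{sec:cons}

In this section, ``time $T(N)$'' stands for either bound of
Theorem~\ref{th:main}.

\subsection{Observations}

In~\cite{ABS15}, automata with a stack are encoded by \emph{observations},
whose flows are clauses between terms of the form
\[\mathtt c\p\mathtt d\p\sigma(x)\p
\big(\mathtt q\p\mathtt{aux}(y_2,\dots,y_h)\big)\p\mathtt{head}(y_1).\]
Here $\p$ is a binary symbol and $\mathtt c,\mathtt d,\mathtt q$ are constants
for a letter, a direction and a state. The \emph{pointers} $y_i$ are distinct
variables in the body of a flow, and those of its head are taken among them.
We call a finite set of such flows an \emph{observation with $h$ pointers}.

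A word $W=\mathtt c_1\cdots\mathtt c_\ell$, with endmarker $\mathtt c_0$, is
represented by the wiring $\bar W$ of all flows, in both directions, between
\begin{gather*}
\mathtt c_i\p\mathtt r\p x\p y\p\mathtt{head}(\mathtt p_i)\quad\text{and}\\
\mathtt c_{i+1}\p\mathtt l\p x\p y\p\mathtt{head}(\mathtt p_{i+1}).
\end{gather*}
The $\mathtt p_i$ are fresh constants and indices are taken modulo $\ell+1$.
The observation $\mathcal O$ accepts $W$ if $\mathcal O\bar W$ is nilpotent.

\begin{corollary}[quantitative soundness]
The language of an observation with $h$ pointers is decidable in time
$O(T(\ell^h))$ on words of length $\ell$.
\end{corollary}

\begin{proof}
The wiring $\mathcal O\bar W$ has $O(\ell)$ flows, each with $h-1$ pointer
variables. Instantiate these by the constants $\mathtt p_i$ in all ways. This
preserves nilpotency: a chain of rewritings remains valid when every pointer
value other than the $\mathtt p_i$ is replaced by $\mathtt p_0$. Each term now
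consists of a stack $\sigma(x)$ and a closed part. As in~\cite{ABS15}, encode
the closed part by a fresh unary symbol on top of the stack. We obtain an
element of $\stack$ of size $O(\ell^h)$.
\end{proof}

\begin{remark}
The 2NPDA($h$) hypothesis~\cite{BCM} states that some language of a two-way
nondeterministic pushdown automaton with $h$ heads cannot be decided in time
$O(\ell^{3h-\varepsilon})$ for any $\varepsilon>0$. If it holds, no
observation with $h$ pointers accepts that language or its complement. The two
models both capture \Ptime, but would then differ for each fixed $h$.
\end{remark}

\subsection{Unary Queries}

A \emph{unary query} consists of a wiring $F\in\stack$, a finite set of closed
unary terms (the data) and one closed unary term (the goal). It succeeds if
$F$ rewrites some datum into the goal. General queries express pushdown
reachability, but those with a nilpotent program can be answered faster.

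\begin{corollary}[queries]
A unary query of size $N$ whose program is nilpotent can be decided in time
$O(T(N))$.
\end{corollary}

\begin{proof}
Take a fresh unary symbol $\mathtt s$, and a fresh unary symbol
$\underline{\mathtt c}$ for each constant $\mathtt c$. Add to $F$ the flow
$\tau\underline{\mathtt c}(x)\flow\mathtt s(x)$ for each datum
$\tau(\mathtt c)$, and the flow
$\mathtt s(x)\flow\tau\underline{\mathtt c}(x)$ for the goal
$\tau(\mathtt c)$.

If the query succeeds, some power of the new wiring contains
$\mathtt s(x)\flow\mathtt s(x)$, so it is not nilpotent. Conversely, since $F$
is nilpotent, a long enough chain contains a data flow followed by flows of
$F$ and then by another added flow. As $F$ neither creates $\mathtt s$ nor
touches the symbols $\underline{\mathtt c}$, the last flow is the goal flow
and the query succeeds.
\end{proof}

\subsection{Wirings of Small Index}

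A flow $\sigma(x)\flow\tau(x)$ is called a \emph{cycle} if one of
$\sigma,\tau$ is a prefix of the other. By~\cite{ABS15}, a wiring of $\stack$
is nilpotent exactly when none of its positive powers contains a cycle.

\begin{definition}[index]
The \emph{index} $\iota(F)$ is the least $j\ge1$ such that $F^j$ is zero or
contains a cycle.
\end{definition}

The index can be exponential. When it is not, we can afford to sort the table
anew in each round. The next proof combines Valiant's recursion with Newton
iteration in the sense of Esparza, Kiefer and Luttenberger~\cite{EKL}.

\begin{theorem}[small index]\label{th:index}
Nilpotency of $F\in\stack$ can be decided in deterministic time
$O(|F|^{\omega+\varepsilon}\log(2\iota(F)))$, without knowledge of $\iota(F)$.
\end{theorem}

\begin{proof}
For an acyclic table $S$, let $S^+$ be its closure under \Wrap{} and under the
instances of \Cat{} with at least one premise in $S$.

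To compute it, sort rows and columns parents first, and pad to a power of two.
A square block $I\times J$, whose \Cat{} contributions from outside are
already recorded, is split into halves $I_1,I_2$ and $J_1,J_2$. Its quadrants
are treated recursively in lexicographic order. Before treating
$I_a\times J_b$, add to it $S[I_2,I_1]\,S^+[I_1,J_b]$ if $a=2$, and
$S^+[I_a,J_1]\,S[J_1,J_2]$ if $b=2$. At a single cell, look up the premise of
\Wrap, which has been treated earlier. There are four recursive calls and four
products, so the time is $\Oh(n^\omega)$.

Start from the neutral edges and replace $S$ by $S^+$ until it is stable or
not acyclic. After $i$ rounds, $S$ contains the endpoints of every balanced
walk of length less than $2^{i+1}$. This follows by induction on $i$ and on
the length, since in a concatenation one factor has length less than $2^i$.

Put $j=\iota(F)$. If $F^j=0$, feasible walks have length $O(jn)$, so
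$O(\log(jn))$ rounds suffice. If $F^j$ contains a cycle
$\sigma(x)\flow\tau(x)$, cut the corresponding closed walk at a lowest point,
as $c_1c_2$. Then $c_1$ pops $\tau$ and $c_2$ pushes $\sigma$. The closed walk
$c_2c_1$ is feasible, and is lowest at one of its ends. It thus factors into
balanced walks and pushes, or balanced walks and pops. These factors have
length $O(jn)$, so a cycle of parents appears within $O(\log(jn))$ rounds.
\end{proof}

Any gain in this exponent would carry over to Valiant's bound for context-free
recognition.

\begin{proposition}[context-free recognition]
Membership in a fixed context-free language reduces in linear time to
non-nilpotency of wirings of linear size and linear index.
\end{proposition}

\begin{proof}
Take a grammar in Greibach normal form with axiom $Z_0$, and a nonempty word
$w_1\cdots w_\ell$. Use the nonterminals, $\bot$ and
$\langle0\rangle,\dots,\langle\ell\rangle$ as unary symbols. Let $F$ contain
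$\langle i\rangle\gamma(x)\flow\langle i-1\rangle Z(x)$ for each $i$ and each
production $Z\to w_i\gamma$, as well as the flow
$\langle0\rangle Z_0\bot(x)\flow\langle\ell\rangle\bot(x)$. The chains between
two consecutive uses of this last flow are the leftmost derivations of the
word. If there is one, $F^{\ell+1}$ contains a cycle. Otherwise
$F^{2\ell+2}=0$.
\end{proof}

\section{Perspectives}

Nilpotency quantifies over all initial stacks, and so forbids loops of pops as
well as loops of pushes. Our algorithm uses both restrictions, to order the
columns and the rows of the table respectively. It does not apply to general
pushdown reachability.

Whether the dependence on the index can be removed from
Theorem~\ref{th:index} remains open. Faster matrix multiplication alone would
not achieve this with our method, since \eqref{R} forces an exponent of at
least $8/3$. It is also open whether the randomized exponent can be reached
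deterministically.

\begin{thebibliography}{99}

\bibitem{ABS15} C.~Aubert, M.~Bagnol, and T.~Seiller, ``Memoization for unary
logic programming: characterizing Ptime,'' arXiv:1501.05104, 2015.

\bibitem{ABS16} C.~Aubert, M.~Bagnol, and T.~Seiller, ``Unary resolution:
characterizing Ptime,'' in \emph{FoSSaCS}, LNCS 9634, 2016, pp. 373--389.

\bibitem{Bagnol} M.~Bagnol, ``On the resolution semiring,'' Ph.D.
dissertation, Aix-Marseille Universit\'e, 2014.

\bibitem{Alur} R.~Alur, M.~Benedikt, K.~Etessami, P.~Godefroid, T.~Reps, and
M.~Yannakakis, ``Analysis of recursive state machines,'' \emph{ACM Trans.
Program. Lang. Syst.}, vol.~27, no.~4, 2005.

\bibitem{AHU} A.~V. Aho, J.~E. Hopcroft, and J.~D. Ullman, ``Time and tape
complexity of pushdown automaton languages,'' \emph{Inform. Control}, vol.~13,
no.~3, 1968.

\bibitem{Rytter} W.~Rytter, ``Fast recognition of pushdown automaton and
context-free languages,'' \emph{Inform. Control}, vol.~67, 1985.

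\bibitem{Chaudhuri} S.~Chaudhuri, ``Subcubic algorithms for recursive state
machines,'' in \emph{POPL}, 2008.

\bibitem{Majumdar} R.~Majumdar, ``Beating Rytter's bound: all-pairs CFL
reachability in $O(n^3(\log\log n)^2/(\log n)^2)$ time,'' 2026, as cited
in~\cite{BM}.

\bibitem{BM} A.~R. Balasubramanian and R.~Majumdar, ``Pushdown reachability
requires $N^2$ time on multitape Turing machines,'' arXiv:2611.27814, 2026.

\bibitem{BCM} A.~R. Balasubramanian, D.~Chistikov, and R.~Majumdar, ``Pushdown
model checking above the cubic bottleneck,'' in \emph{LICS}, 2025;
arXiv:2608.24601.

\bibitem{Valiant} L.~G. Valiant, ``General context-free recognition in less
than cubic time,'' \emph{J. Comput. Syst. Sci.}, vol.~10, no.~2, 1975.

\bibitem{Yannakakis} M.~Yannakakis, ``Graph-theoretic methods in database
theory,'' in \emph{PODS}, 1990.

\bibitem{IGS} A.~Istomina, S.~Grigorev, and E.~Shemetova, ``Fine-grained
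reductions around CFL-reachability,'' arXiv:2306.15967, 2023.

\bibitem{BFGT} M.~A. Bender, J.~T. Fineman, S.~Gilbert, and R.~E. Tarjan, ``A
new approach to incremental cycle detection and related problems,'' \emph{ACM
Trans. Algorithms}, vol.~12, no.~2, 2016.

\bibitem{YZ} R.~Yuster and U.~Zwick, ``Fast sparse matrix multiplication,''
\emph{ACM Trans. Algorithms}, vol.~1, no.~1, 2005.

\bibitem{Uznanski} P.~Uzna\'nski, ``Rectangular matrix multiplication from
polynomial products,'' arXiv:2610.10494, 2026.

\bibitem{OpenAI} OpenAI, ``An upper bound of 9/4 for the matrix multiplication
exponent,'' preprint, 2026.

\bibitem{ABZ} A.~Amanov, M.~van den Berg, and J.~Zuiddam, ``Multiplying
matrices via polynomials: exposition and barriers,'' arXiv:2610.30054, 2026.

\bibitem{ADVXXZ} J.~Alman, R.~Duan, V.~Vassilevska~Williams, Y.~Xu, Z.~Xu, and
R.~Zhou, ``More asymmetry yields faster matrix multiplication,'' in
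\emph{SODA}, 2025; arXiv:2404.16349.

\bibitem{EKL} J.~Esparza, S.~Kiefer, and M.~Luttenberger, ``Newtonian program
analysis,'' \emph{J. ACM}, vol.~57, no.~6, 2010.

\end{thebibliography}
\end{document}
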